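\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\zz}{\langle z\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A universal law for limit cycles]{A universal $(\log d)^2$ law for the limit cycles of a randomly perturbed center}
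\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count all the limit cycles of a linear center perturbed by $\e$ times a pair of random polynomials of degree $d$ with independent coefficients of mean zero and variance one. For every fixed $\e>0$, under mild moment and smoothness assumptions, their number in the whole plane is $(\kappa+o(1))(\log d)^2$ with probability tending to one. The constant $\kappa\in(0,3/\pi^2]$ depends neither on $\e$ nor on the laws of the coefficients. For Gaussian coefficients the same asymptotic holds for the mean. Krishnapur, Lundberg and Nguyen showed that on average only about $\frac1{2\pi}\log d$ limit cycles bifurcate as $\e\to0$. Perturbation theory thus misses almost all of the limit cycles, which turn out to be relaxation oscillations near the four points $(\pm1,\pm1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From bifurcating limit cycles to all limit cycles}

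A \emph{limit cycle} of a planar differential equation is a closed orbit with no other closed orbit nearby. The second part of Hilbert's sixteenth problem asks how many limit cycles a polynomial system of degree $d$ can have, and how they are placed \cite{Smale}. Its probabilistic version asks the same about a typical system. The most direct way to choose a typical system is to take independent coefficients of equal variance. We consider
\begin{equation}\label{eq:system}
\begin{cases}\dot x=y+\e p(x,y)\\ \dot y=-x+\e q(x,y)\end{cases}
\qquad p=\sum_{j+k\le d}\alpha_{j,k}x^jy^k,\quad q=\sum_{j+k\le d}\beta_{j,k}x^jy^k,
\end{equation}
where the $\alpha_{j,k},\beta_{j,k}$ are independent with mean zero and variance one.

Krishnapur, Lundberg and Nguyen \cite{KLN} counted the \emph{bifurcating} limit cycles of \eqref{eq:system}, which are those seen when $\e\to0$ with $d$ fixed. They correspond to the positive roots of a univariate polynomial, the Melnikov function, and their mean number is
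$$\Big(\frac1{2\pi}+o(1)\Big)\log d.$$
(The constant terms of $p$ and $q$ are omitted in \cite{KLN}. We keep them. They do not enter the Melnikov function.)

This leaves open how many limit cycles \eqref{eq:system} has for a given $\e$. We denote this number, counted over the whole plane, by $N_d$. There is no longer an explicit function whose roots are the limit cycles. The purpose of this paper is to find the asymptotics of $N_d$.

\subsection{Previous results on Kac polynomials}

The polynomials $p,q$ are bivariate Kac polynomials. In one variable, Kac \cite{Kac} found that the mean number of real roots is $(\frac2\pi+o(1))\log d$ for Gaussian coefficients. Erd\H os and Offord \cite{EO} and Ibragimov and Maslova \cite{IM} obtained the same growth for other laws. Such independence of the law is known as \emph{universality}. Tao and Vu \cite{TV} introduced a general method for proving it. This was applied to coefficients of polynomial growth in \cite{DNV}, and to the critical growth rate of the Melnikov function in \cite{KLN}.

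The factor $\log d$ has a simple source. In the variable $s=-\log(1-|x|)$, which effectively ranges over $[0,\log d]$, a normalized Kac polynomial resembles the stationary Gaussian process with covariance $\operatorname{sech}(s/2)$; see Dembo, Poonen, Shao and Zeitouni \cite{DPSZ}. We use this change of variable in both coordinates. For the zero curves of bivariate Kac polynomials, see \cite{BK}.

\subsection{Our results}
We use two assumptions on a real random variable $\xi$, with parameters $\e_0\in(0,1]$ and $C_0<\infty$. The first is that of \cite{KLN}.

\noindent{\bf Assumption-A.} $\E\xi=0$, $\E\xi^2=1$ and $\E|\xi|^{2+\e_0}\le C_0$.

\noindent{\bf Assumption-B.} $\xi$ has an absolutely continuous density $f$ with Fisher information $\int (f')^2/f\le C_0$.

Examples are the normalized Gaussian, Laplace and logistic laws, Student's law with more than two degrees of freedom, and smooth compactly supported densities. The coefficients need not be identically distributed.

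The constant in our results comes from a stationary model. Let $\mathcal P,\mathcal Q$ be independent centered stationary Gaussian fields on $\R^2$ with covariance
\begin{equation}\label{eq:cov}
\operatorname{sech}(s/2)\operatorname{sech}(t/2).
\end{equation}
As $\delta\to0$, the closed orbits of $\dot s=\mathcal P$, $\dot t=\delta\mathcal Q$ in a fixed square converge to certain \emph{singular cycles}, which are read off from the signs of $\mathcal P$ and $\mathcal Q$ (Section \ref{sec:slowfast}). Let $\nu$ be the mean number of singular cycles per unit area, and put
$$\kappa=12\nu .$$
We show in Lemma \ref{lm:nu} that $0<\kappa\le3/\pi^2$. Our main result is the following.

\begin{thm}[Universality]\label{thm:main}
Fix $\e>0$. Suppose that the coefficients in \eqref{eq:system} are independent and satisfy Assumptions A and B with fixed parameters. Then, as $d\to\infty$,
$$\frac{N_d}{(\log d)^2}\to\kappa\quad\text{in probability.}$$
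\end{thm}

\begin{thm}[Gaussian]\label{thm:gauss}
Fix $\e>0$. If the coefficients are independent standard Gaussians, the convergence in Theorem \ref{thm:main} holds in $L^1$. In particular,
$$\E N_d=(\kappa+o(1))(\log d)^2 .$$
\end{thm}

The proofs apply without change when the linear center is deleted from \eqref{eq:system}, that is, to $\dot x=p$, $\dot y=q$. They also locate the limit cycles.

\begin{cor}\label{cor:where}
In the setting of Theorem \ref{thm:main}, with probability tending to one, all but $o(N_d)$ of the limit cycles are hyperbolic and lie within distance $o(1)$ of one of the points $(\pm1,\pm1)$. Asymptotically, each of these points carries a quarter of the limit cycles, a third of them lie in $[-1,1]^2$, and half of them are attracting.
\end{cor}

The lower bound needs no smoothness, so it covers coefficients $\pm1$. A bound of the same order survives for extremely small $\e$.

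\begin{thm}[Lower bound]\label{thm:lower}
Suppose that the coefficients are independent and satisfy Assumption-A. With probability tending to one,
\begin{enumerate}
\item[(a)] $N_d\ge(\kappa-o(1))(\log d)^2$ if $\e>0$ is fixed;
\item[(b)] $N_d\ge\big(\frac23(1-\beta)\kappa-o(1)\big)(\log d)^2$ if $\e=\e(d)\ge\exp(-d^\beta)$ for a fixed $\beta\in(0,1)$.
\end{enumerate}
\end{thm}

Table \ref{tab} compares the regimes.

\begin{table}[h!]
\begin{center}
\begin{tabular}{c|c|c}
size of $\e$ & number of limit cycles & source\\ \hline
$\e\to0$ before $d\to\infty$ & $\frac1{2\pi}\log d$ on average & \cite{KLN}\\
$\e\ge\exp(-d^\beta)$ & at least $\frac23(1-\beta)\kappa(\log d)^2$ & Theorem \ref{thm:lower}\\
$\e$ fixed & $\kappa(\log d)^2$ & Theorems \ref{thm:main}, \ref{thm:gauss}\\ \hline
\end{tabular}
\end{center}
\caption{Limit cycles of \eqref{eq:system}, to leading order.}\label{tab}
\end{table}

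We do not have a closed form for $\kappa$. Our upper bound does use Assumption-B, which excludes discrete laws and the uniform law. We expect that it is not needed.

\begin{conj}
Theorem \ref{thm:main} holds under Assumption-A alone.
\end{conj}

\subsection{Relevant prior work on limit cycles}

Each polynomial system has finitely many limit cycles, by work of \'Ecalle \cite{Ec} and Ilyashenko \cite{Il}. A recent preprint \cite{O} asserts a bound depending only on the degree. Lundberg \cite{L2} has constructed systems with at least $\lfloor d/12\rfloor^4$ limit cycles. None of these results is used here.

Brudnyi \cite{B1,B2} began the study of random systems. For a sufficiently small random perturbation of a center, he bounded the mean number of limit cycles in a fixed disk by $O(\log d)$. Lundberg \cite{L1} proved a limit law for iid uniform coefficients, with $\e\to0$, in a disk of radius less than one. For the Kostlan ensemble he showed that the mean number of innermost limit cycles has order $d$. He singled out asymptotics, or even upper bounds, for the total number of limit cycles in non-perturbative models as a difficult problem. Random Melnikov functions of a different kind are studied in \cite{IL}. For \eqref{eq:system} with fixed $\e$ we know of no earlier estimate for the growth of $N_d$.

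\subsection{Proof ideas}

The Newton triangle of $p$ and $q$ has three vertices. Each gives a projective chart with four quadrants. In logarithmic coordinates, each of the twelve quadrants is a square of side $\log d$ on which $p$ and $q$ resemble $\mathcal P$ and $\mathcal Q$. Away from the diagonal of that square, one coordinate moves much faster than the other. The limit cycles in a bounded window are then relaxation oscillations, whose theory is classical \cite{MR,KS,DDR}. Adding over windows, as Nazarov and Sodin \cite{NS} do for nodal domains and Lundberg \cite{L1} does for innermost cycles, gives Theorem \ref{thm:lower}.

The difficulty is the upper bound, since a single long or nearly degenerate nest could hold many limit cycles. We use Duff's rotated vector fields \cite{Duff} (see also \cite{Perko,GS}). When a field is turned through different angles, the resulting closed orbits are disjoint. With the coarea formula, this bounds their total length, averaged over the angle, by a local integral. A second inequality, obtained by dilating one closed orbit until it touches another, handles very small and very large orbits. A centered Gaussian law is invariant under turning the field, so averages over the angle become expectations.

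Other laws are not invariant, and comparing moments does not control the number of limit cycles. Instead we use the fact that, up to an error $d^{-K}$, the field on the real plane depends on only $O(\log^4d)$ linear forms in its coefficients. Outside a small \emph{core}, the relevant forms are Gaussian in total variation. We therefore place many copies of the non-Gaussian field along the rotations of one Gaussian field, and glue them into a single rotated family to which both inequalities apply. For orbits that meet the core, the same construction works on a short interval of angles, and this is enough.

\subsection{Notations}
We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ for $A\ll B\ll A$. Constants may depend on $\e,\e_0,C_0$. An event holds \emph{with high probability} if its probability tends to one as $d\to\infty$. We identify $\R^2$ with $\C$, write $z=(x,y)$ and $\zz=\max(1,|x|,|y|)$, and let $\wedge$ denote the determinant of two vectors. Area and arclength are $dz$ and $dl$, and $d_{TV}$ is the total variation distance.

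Section \ref{sec:tools} contains the deterministic tools. Section \ref{sec:lower} proves Theorem \ref{thm:lower} and deduces the corollary. Section \ref{sec:main} reduces Theorem \ref{thm:main} to a Gaussian estimate. That estimate and Theorem \ref{thm:gauss} are proved in Section \ref{sec:gauss}.

\section{Tools from planar dynamics}\label{sec:tools}

We use three standard facts freely. A closed orbit surrounds a zero of the field. It surrounds a zero of the divergence (Bendixson's criterion). It meets a transversal segment at most once.

\subsection{Slow-fast systems}\label{sec:slowfast}

Let $P,Q$ be smooth functions of $(s,t)\in\R^2$, with the $s$-axis horizontal. A point of the \emph{critical curve} $\{P=0\}$ is \emph{attracting} if $P_s<0$, a \emph{fold} if $P_s=0$, and an \emph{equilibrium} if $Q=0$. Folds and equilibria are called \emph{special points}. The pair $(P,Q)$ is \emph{generic} if $P_tP_{ss}Q\ne0$ at each fold, each equilibrium is a nondegenerate zero of $(P,Q)$, and no horizontal line contains two special points. A compact set then contains finitely many special points.

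The \emph{singular motion} is defined as follows. Off the critical curve, a point moves horizontally in the direction given by the sign of $P$. On the attracting part of the curve, it slides along the curve, with $t$ changing according to the sign of $Q$. On reaching a fold, it leaves horizontally in the direction given by the sign of $P_{ss}$. A periodic path of this motion is an \emph{attracting singular cycle}. A \emph{repelling singular cycle} is an attracting one for $(-P,-Q)$.

The next statement belongs to the classical theory \cite{MR,KS,DDR}. We prove it in the form we need.

\begin{prop}\label{prop:slowfast}
Let $(P,Q)$ be generic, let $(P_n,Q_n)\to(P,Q)$ in $C^1$ on compact sets, and let $0<\delta_n\to0$. Let $S$ be a closed square. For large $n$, the system
$$\dot s=P_n,\qquad\dot t=\delta_nQ_n$$
has, for each singular cycle $\Gamma\subset S$, a hyperbolic limit cycle of the same stability that converges to $\Gamma$. Every closed orbit contained in $S$ is one of these.
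\end{prop}

\begin{proof}
\emph{Step 1: orbits follow singular paths.} Let $a$ lie off the critical curve, or be a non-special attracting point. Take a finite stretch of the singular path from $a$ whose horizontal segments land at non-special points. We claim that if $a_n\to a$, then an initial arc of the orbit of $a_n$ converges to this stretch.

Along horizontal segments this is continuous dependence on parameters. A compact attracting arc is a graph $s=s(t)$. For small $\rho$ and large $n$, the field points into the tube $|s-s(t)|\le\rho$ along both of its sides. If $Q\neq0$ on the arc, then $t$ is monotone in the tube, so the orbit follows the arc.

Now suppose that the path reaches a fold. After a translation and reflections, the fold is the origin and $P_{ss},P_t>0$ there. The curve lies locally in $t\le0$, so $Q>0$. For small $\rho$ and much smaller $\eta$, we have $P>0$ on the left side of the rectangle $|s|\le\rho$, $|t|\le\eta$, and on its part $t\ge\eta/2$. The orbit enters this rectangle and cannot leave by the left side or the bottom. Since $dt/ds=O(\delta_n)$ where $t\ge\eta/2$, it leaves by the right side. This proves the claim.

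\emph{Step 2: one limit cycle for each singular cycle.} Let $\Gamma$ be attracting; otherwise reverse time. Let $\Sigma$ be a short vertical segment centered at an interior point $a$ of a horizontal segment of $\Gamma$. All singular paths from $\Sigma$ merge with $\Gamma$ on the next sliding arc. By Step 1, the return map of $\Sigma$ is defined for large $n$ and converges uniformly to the constant $a$. So it has fixed points, and their orbits converge to $\Gamma$.

Near the closed sliding arcs of $\Gamma$ we have $Q\ne0$, and time is measured by $|dt|/(\delta_n|Q_n|)$. The rest of such an orbit takes bounded time. Hence $\delta_n$ times the integral of the divergence over one period converges to $\int P_s\,|dt|/|Q|<0$, the integral being over the sliding arcs. All fixed points are therefore hyperbolic and attracting, so there is only one.

\emph{Step 3: there are no other closed orbits.} Let closed orbits $\gamma_n\subset S$ converge, along a subsequence, to a compact connected set $\Gamma'$. This set is not a single special point, because $Q\ne0$ at a fold and $P_s\ne0$ at an equilibrium. If it contains a point off the critical curve, it contains the maximal horizontal segment through that point on which $P\ne0$, and one endpoint of this segment is not special. In all cases $\Gamma'$ contains a non-special point of the critical curve. Reversing time, we may assume that this point is attracting.

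By genericity, every jump from a fold lands at a non-special attracting point. By Step 1, the singular path from our point stays in $\Gamma'\subset S$. It cannot tend to an equilibrium. Indeed, a short piece of a thin tube around that equilibrium would be forward invariant and would have negative divergence, and $\gamma_n$ would be contained in it. So the path visits some fold twice, and $\Gamma'$ contains a singular cycle. Then $\gamma_n$ meets the segment $\Sigma$ of that cycle, and it is the orbit found in Step 2.
\end{proof}

\subsection{Rotated families}

Let $Z\subset\R^2$ be finite. A \emph{rotated family} is a smooth family of unit vector fields $T_\theta(z)=e^{i\Phi(z,\theta)}$ on $\R^2\setminus Z$, $0<\theta<1$, such that $\frac12\le\partial_\theta\Phi\le2$. If $\theta_1<\theta_2$ then $T_{\theta_1}\wedge T_{\theta_2}>0$. Thus $T_{\theta_2}$ crosses a closed orbit of $T_{\theta_1}$ in one direction only, and closed orbits belonging to different angles are disjoint. For a collection $\mathcal F$ of closed orbits, its \emph{integrated count} is
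$$\cN(\mathcal F)=\int_0^1\#\{\gamma\in\mathcal F:\gamma\text{ is an orbit of }T_\theta\}\,d\theta .$$
Inside an integral over $\theta$, sums over $\gamma$ run over the closed orbits of $T_\theta$.

\begin{lemma}[Length]\label{lm:length}
Let $\omega(z,\theta)\ge0$ be smooth, and let $B\subset\R^2$ and $I\subset(0,1)$ be Borel sets. Then
$$\int_I\sum_{\gamma\subset B}\oint_\gamma\omega\,dl\,d\theta\le2\int_B\sup_{\theta\in I}|\dv(\omega T_\theta)|\,dz .$$
\end{lemma}

\begin{proof}
When $\theta$ varies, the first-order displacement $h$ of an orbit in the normal direction $iT_\theta$ solves the variational equation
\begin{equation}\label{eq:var}
\frac{dh}{dl}=h\dv T_\theta+\partial_\theta\Phi .
\end{equation}
As $\partial_\theta\Phi>0$, the return map of a closed orbit has nonzero derivative in $\theta$. By the implicit function theorem, the union $U$ of all closed orbits is open, and the function $\Theta:U\to(0,1)$ that records the angle of the closed orbit through a point is smooth.

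By Sard's theorem, almost every $\theta$ is a regular value of $\Theta$. A closed orbit $\gamma$ for such an angle moves smoothly with $\theta$. Its normal velocity $h$ is a periodic solution of \eqref{eq:var}, and $|h|=1/|\nabla\Theta|$. Integrating $\frac d{dl}(\omega h)=h\dv(\omega T_\theta)+\omega\,\partial_\theta\Phi$ around $\gamma$ gives
$$\frac12\oint_\gamma\omega\,dl\le\oint_\gamma\frac{|\dv(\omega T_\theta)|}{|\nabla\Theta|}\,dl .$$
Sum over $\gamma\subset B$, integrate over $I$, and apply the coarea formula on $\{\nabla\Theta\ne0\}$.
\end{proof}

\begin{lemma}[Dilation]\label{lm:dilation}
Let $\mathcal F$ be a collection of closed orbits surrounding a point $z_0$. Let $r(\gamma)$ denote either the diameter of $\gamma$ or its distance from $z_0$ in some norm, and suppose that $0<r_1\le r(\gamma)\le r_2$ on $\mathcal F$. Suppose that every segment of a ray from $z_0$ with both endpoints on orbits of $\mathcal F$ avoids $Z$, and that $|(z-z_0)\cdot\nabla\Phi|\le\tau$ on these segments for all $\theta$. Then $\cN(\mathcal F)\le2\tau\log(r_2/r_1)$.
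\end{lemma}

\begin{proof}
Take $z_0=0$. Two orbits $\gamma,\gamma'\in\mathcal F$, with angles $\theta,\theta'$, are nested, say with $\gamma$ inside. Let $\lambda>1$ be the least number for which $\lambda\gamma$ meets $\gamma'$, say at $\lambda z$ with $z\in\gamma$. Then $\lambda\le r(\gamma')/r(\gamma)$, and the two curves are tangent at $\lambda z$. So $\Phi(z,\theta)=\Phi(\lambda z,\theta')$ modulo $\pi$, and
$$\tfrac12|\theta-\theta'|\le\dist\big(\Phi(z,\theta)-\Phi(z,\theta'),\pi\mathbb Z\big)\le\tau\log\lambda .$$
Thus $r$ is injective on $\mathcal F$, and the angle is a $2\tau$-Lipschitz function of $\log r$. Extend it to $[\log r_1,\log r_2]$ with the same Lipschitz constant. The integral over $\theta$ of the number of preimages is the total variation of this extension.
\end{proof}

\section{Proofs of Theorem \ref{thm:lower} and the Corollary}\label{sec:lower}

\subsection{The three charts}
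After division by $\e$, the field in \eqref{eq:system} is
$$X=\sum_{j+k\le d}\zeta_{j,k}x^jy^k .$$
Here $\zeta_{j,k}=\alpha_{j,k}+i\beta_{j,k}$, except that $\zeta_{1,0}$ and $\zeta_{0,1}$ are shifted by $-i/\e$ and $1/\e$. We also use the \emph{invariant model}. In it, the real and imaginary parts of the $\zeta_{j,k}$ are independent centered Gaussians, of variance $2$ if $j+k=1$ and of variance $1$ otherwise. Its law is unchanged by $X\mapsto e^{i\theta}X$. Everything proved about $X$ below applies to this model too.

Divide the plane into three regions according to whether $\zz$ equals $1$, $|x|$ or $|y|$. On these use the coordinates
$$(u,v)=(x,y),\qquad(1/x,\,y/x),\qquad(1/y,\,x/y),$$
with values in $[-1,1]^2$. We call the last two the \emph{outer charts}. In each chart $X=\pm\zz^d\tilde X(u,v)$, where $\tilde X=\tilde p+i\tilde q$ is a polynomial of degree $d$ whose coefficients are a permutation of the $\zeta_{j,k}$. Up to a nonvanishing factor, $(\dot u,\dot v)$ equals, respectively,
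\begin{equation}\label{eq:chartode}
(\tilde p,\tilde q),\qquad(-u\tilde p,\ \tilde q-v\tilde p),\qquad(-u\tilde q,\ \tilde p-v\tilde q).
\end{equation}

\subsection{The scaling limit}
The signs of $u$ and $v$ divide the charts into twelve \emph{quadrants}. In each, put $s_1=-\log(1-|u|)$ and $s_2=-\log(1-|v|)$. The \emph{bulk} is the set where
$$\sqrt{\log d}\le s_1,s_2\le\log d-\sqrt{\log d},\qquad|s_1-s_2|\ge\sqrt{\log d}.$$
Around a bulk point, let $s$ be the increment of the larger of $s_1,s_2$, and let $t$ be the increment of the smaller. Let $\delta=e^{-|s_1-s_2|}$, evaluated at the point, so that $\delta\to0$. Put
$$\cX_d(s,t)=2\sqrt{(1-|u|)(1-|v|)}\;\tilde X(u,v).$$
Consider a sequence of bulk points in one quadrant, on one side of its diagonal. By \eqref{eq:chartode}, after a positive change of time the system becomes
\begin{equation}\label{eq:local}
\dot s=P_d,\qquad\dot t=\delta e^{t-s}Q_d,\qquad(P_d,Q_d)=A_d\cX_d .
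\end{equation}
Here $A_d(s,t)$ is a deterministic real matrix that converges, in $C^1$ on compact sets, to a constant invertible matrix $A$.

\begin{lemma}\label{lm:clt}
Under Assumption-A, $\cX_d$ converges in law to $\cX=\mathcal P+i\mathcal Q$, in $C^2$ on compact sets. For two sequences of bulk points that lie in different quadrants, or whose distance in $(s_1,s_2)$ tends to infinity, the convergence is joint and the limits are independent.
\end{lemma}

\begin{proof}
The weights $2\sqrt{(1-|u|)(1-|v|)}\,u^jv^k$ are uniformly $o(1)$, so the two exceptional coefficients are negligible. The $\ell^2$ norm of the weights outside $j,k\le d/4$ is $o(1)$, and these index sets are disjoint for different charts. Within one chart, summing geometric series gives the covariance \eqref{eq:cov} when the signs agree and $o(1)$ when they do not. Lindeberg's theorem gives the finite-dimensional limits. The same sums bound $\E|\cX_d|^2$ on a complex neighborhood of any compact set, so tightness follows from Cauchy's estimates.
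\end{proof}

\subsection{The constant}
Let $n_R$ be the number of singular cycles of $(\mathcal P,\mathcal Q)$ contained in $[0,R]^2$.

\begin{lemma}\label{lm:nu}
The pair $(\mathcal P,\mathcal Q)$ is almost surely generic, and
$$\nu:=\lim_{R\to\infty}\frac{\E n_R}{R^2}=\sup_R\frac{\E n_R}{R^2}\in\Big(0,\frac1{4\pi^2}\Big].$$
\end{lemma}

\begin{proof}
The spectral density of \eqref{eq:cov} is $\operatorname{sech}(\pi\xi_1)\operatorname{sech}(\pi\xi_2)$, which is positive and decays exponentially. Hence the fields are real analytic and mixing, and their law has full support in $C^2$ on each square. Also, any finite list of distinct derivatives at given points has a nondegenerate law.

Each failure of genericity is a solution of three equations in two unknowns, or of four equations in three unknowns $(s,s',t)$ with $s\ne s'$, or, for a degenerate equilibrium, of four equations in a point and a direction. By Bulinskaya's lemma \cite[Prop.~6.11]{AW}, a $C^1$ random map with locally bounded densities almost surely has no zero when its target has larger dimension than its domain. This gives genericity.

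By stationarity $\E n_{R'}\ge\lfloor R'/R\rfloor^2\E n_R$, so the limit exists and equals the supremum. The van der Pol pair $(t+s-s^3/3,\,-s)$ has a singular cycle, which persists under perturbations that are $C^2$-small on a large square. Full support gives $\nu>0$.

A singular cycle has a rising and a falling sliding arc, so it contains at least two folds. A fold lies on at most one singular cycle, since sliding leads into it in only one direction of time. At a point, $\mathcal P_s$ and $\mathcal P_t$ have variance $\frac14$, and $\mathcal P_{ss}$ has conditional variance $\frac5{16}-\frac1{16}=\frac14$ given $\mathcal P$. By the Kac--Rice formula \cite[Thm.~6.2]{AW}, folds have density $\frac1\pi\cdot\frac1{2\pi}$. Thus $\nu\le1/(4\pi^2)$.
\end{proof}

The pair $(P,Q)=A\cX$ has the law of $(c_1\mathcal P,\ c_2\mathcal Q+c_3\mathcal P)$ with $c_1,c_2>0$. Genericity and singular cycles are unaffected by positive factors, and by adding a multiple of $P$ to $Q$. So the limit $(P,e^{t-s}Q)$ of \eqref{eq:local} is almost surely generic, and its singular cycles have the same law as those of $(\mathcal P,\mathcal Q)$.

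\subsection{Counting in squares}
Fix $R$. The \emph{bulk squares} are the squares of the grid of side $R$, in the coordinates $(s_1,s_2)$, that lie in the bulk. There are $(12+o(1))(\log d)^2/R^2$ of them.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By stationarity, almost surely no singular cycle contained in $[0,R]^2$ touches the boundary. By Lemma \ref{lm:clt}, Skorokhod's representation and Proposition \ref{prop:slowfast}, the number of hyperbolic limit cycles in a bulk square converges in law to $n_R$. For distant squares the limits are independent. These statements hold along arbitrary sequences of squares, hence uniformly.

Truncate the counts at a level $T$. Their average over the bulk squares has mean $\E\min(n_R,T)+o(1)$ and variance $o(1)$. Letting $T\to\infty$ and then $R\to\infty$ proves (a).

For (b), use only the bulk squares of the outer charts with $s_1\le(1-\beta)\log d-\sqrt{\log d}$. On a complex neighborhood of such a square, the linear center contributes $O(\e^{-1}|u|^{d-1})=o(1)$ to $\tilde X$. So Lemma \ref{lm:clt} still holds there. These squares have total area $(8(1-\beta)+o(1))(\log d)^2$, and the same argument applies.
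\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:where}]
Apply the last argument to each quadrant and each type of stability. By the symmetry $(\mathcal P,\mathcal Q)\mapsto(-\mathcal P,-\mathcal Q)$, the bulk of each quadrant contains at least $(\nu/2-o(1))(\log d)^2$ hyperbolic limit cycles of each type. By Theorem \ref{thm:main}, these are all but $o(N_d)$ of the limit cycles. Each point $(\pm1,\pm1)$ is the limit of the bulks of three quadrants, exactly one of which lies in $[-1,1]^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on $\e$ is fixed and Assumptions A and B hold. The set $Z$ of real zeros of $X$ is almost surely finite, and so $|Z|\le d^2$. We write $\phi=\arg X$ and
$$R_0=\exp\big((\log d)^{1/10}\big).$$

\subsection{Splitting into cells and pieces}

Let $\ell(u)=1-|u|+1/d$. Partition $[-1,1]$ into $O(\log d)$ intervals $J$ with $\ell/1000\le|J|\le\ell/100$ on $J$. A \emph{cell} $\fc$ is a product $J\times J'$ of two of them, in one of the charts.

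On a cell, let $w_1,w_2$ be the coordinates $u,v$, translated and rescaled so that $\fc=[0,1]^2$. We order them so that $w_1$ corresponds to the shorter side. The one exception is a cell of an outer chart that meets $\{|u|\le\frac12\}$, where $w_1$ corresponds to $v$. Write $\partial_j=\partial/\partial w_j$, and let $\fc^*=[-2,3]^2$.

The lines $w_1=\text{const}$ are straight in the $z$-plane. Let $\mathbf e\in\C$ be their unit direction, a smooth function of $w_1$ with bounded derivatives. Define
$$F=\sqrt{|J||J'|}\,\tilde X,\qquad G=F\bar{\mathbf e},\qquad M=1+\sup\{|F(w)|:w\in\C^2,\ |w_1|,|w_2|\le10\}.$$
On $\fc^*$, the derivatives of $F$ and $G$ of any fixed order are $O(M)$.

\begin{lemma}\label{lm:jets}
Uniformly over cells, $\E M^{2+\e_0}\ll1$. In the invariant model, every moment of $M$ is bounded. At each point of $\fc^*$, the $2$-jets of $F$ and of $G$ have densities bounded by a constant.
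\end{lemma}

\begin{proof}
On the polydisk of radius $20$ we have $\sum_{j\le d}|u|^{2j}\ll1/|J|$, and likewise for $v$. The moment bounds follow from the Marcinkiewicz--Zygmund inequality and subharmonicity.

Next, the three vectors $(|J|^{r+1/2}\partial_u^ru^j)_{j\le d/2}$, $r=0,1,2$, have Gram matrix bounded below. If $|J|$ stays bounded below, the entries $j\le2$ show this. If $|J|\to0$, the entries $j\le1/(2000|J|)$ give Riemann sums. Along a subsequence these converge to the Gram matrix of the independent functions $\pm\tau^re^{-c\tau}$ on $[0,1/2000]$, for some real $c$.

Taking tensor products, the linear map from the coefficients to the $2$-jet of $F$ has singular values bounded below. Assumption-B bounds the density of each coefficient by $\sqrt{C_0}$. By \cite[Thm.~1.1]{RV}, if independent variables have densities at most $H$, then every orthogonal projection of rank $k$ of their vector has density at most $(CH)^k$. This proves the claim for $F$. The jet of $G$ is obtained from that of $F$ by a linear map with bounded inverse.
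\end{proof}

We will use the following consequence. Let $H$ be a random map with values in $\R^{n+1}$, defined on a segment in $\fc^*$, on $\fc^*$, or on $\fc^*\times S^1$, where $n\le3$ is the dimension of the domain. Suppose that $H$ has Lipschitz constant $O(M)$ and uniformly bounded densities. Then
\begin{equation}\label{eq:net}
\P(\min|H|\le M\tau)\ll\tau^{1/5}.
\end{equation}
Indeed, $\P(M>\tau^{-1/5})\ll\tau^{1/5}$, and off this event a union bound over a $\tau$-net gives $O(\tau^{-n}\tau^{4(n+1)/5})$.

Let $b(z)$ be a smooth $1$-Lipschitz function comparable to $1/d+\dist(z,\{(\pm1,\pm1)\})$. For a curve $\gamma$, put
$$\Lambda(\gamma)=\int_\gamma\frac{dl}b,\qquad\operatorname{size}(\gamma)=\frac{\diam\gamma}{\max_\gamma b}.$$
A closed curve has $\Lambda(\gamma)\ge2\operatorname{size}(\gamma)$. With $a=\zz\min(|J|,|J'|)$, direct computation in the charts gives, on $\fc^*$,
\begin{equation}\label{eq:geom}
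b\asymp\zz\max(|J|,|J'|),\quad|\nabla w_1|\ll\frac1a,\quad|\nabla w_2|\ll\frac1{\zz b},\quad dz\asymp\zz\,ab\,dw .
\end{equation}
The bound for $\nabla w_2$ at a point $z\in\fc$ remains valid within distance $\zz/2$ of $z$. So, for small $\rho$, the coordinate $w_2$ varies by $O(\rho/\zz)$ on any curve through $z$ of size at most $\rho$.

\begin{lemma}[Thin arcs]\label{lm:thin}
Fix $k\ge3$ and let $\sigma$ be small. Suppose that $w_2$ varies by $O(\sigma)$ along an orbit arc of $e^{i\theta}X$ through $z\in\fc$. Suppose that the arc crosses the line $w_1=w_1(z)+s$ in both directions, for all $s$ in an open interval of length $h\le1$ with endpoint $0$. Then $g=\operatorname{Im}(e^{i\theta}G)$ satisfies
$$|\partial_1^jg(z)|\ll M\sigma\min(h,\sigma^{1/k})^{-j},\qquad j=0,1,2 .$$
\end{lemma}

\begin{proof}
Between two opposite crossings of a line there is a point where the normal component of the field vanishes, that is, where $g=0$. Hence $g\ll M\sigma$ on a segment of length $h$ starting at $z$ in the $w_1$-direction. On its initial part of length $\min(h,\sigma^{1/k})$, the Taylor polynomial of $g$ of degree $k-1$ is also $O(M\sigma)$. Apply Markov's inequality for derivatives to this polynomial.
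\end{proof}

A \emph{piece} $\fp$ is a nonempty intersection of a cell with a \emph{shell} $\{2^n\le\zz<2^{n+1}\}$, $n\ge0$. The shell $n=0$ has $O(\log^2d)$ pieces, and every other shell has $O(\log d)$.

\subsection{Near-rotations}

Put $\hat X=X/(1+x^{2d}+y^{2d})^{1/2}$. We compute $C^k$ norms of functions on the plane in the chart coordinates.

\begin{lemma}\label{lm:cond}
There is a random $\cR\ge4$, with $\P(\cR>r)\ll r^{-1/5}\log d$, such that
$$X(z)\ne0\quad\text{and}\quad|z\cdot\nabla\phi|\le\cR/\zz\qquad\text{whenever }\zz\ge\cR/2 .$$
Moreover, there is an absolute constant $B_0$ such that, with high probability,
\begin{equation}\label{eq:W}
|\zeta|\le d^2,\qquad\cR\le R_0,\qquad|\hat X(z)|\ge d^{-B_0}\min(1,\dist(z,Z))\ \text{ for all }z .
\end{equation}
\end{lemma}

\begin{proof}
There are $O(\log d)$ cells of the outer charts that meet $\{u=0\}$. For each, let $\mu$ be the minimum of $|F|$ on that intersection. Where $|u|$ is at most a small multiple of $\mu/M$, we have $|F|\ge\mu/2$ and $|z\cdot\nabla\phi|=|u\,\partial_u\phi|\ll|u|M/\mu$. Let $\cR$ be a large multiple of the largest ratio $M/\mu$. Its tail is given by \eqref{eq:net}.

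The first two statements in \eqref{eq:W} now hold with high probability, as $\E|\zeta|^2\ll d^2$. Apply \eqref{eq:net} to the map $(w,\xi)\mapsto(F(w),DF(w)\xi)$ on $\fc^*\times S^1$. With high probability, in every cell, $M\le d$ and the sum of $|F|$ and the least singular value of $DF$ is at least $1/d$. By the inverse function theorem, each $w\in\fc$ with $|F(w)|\le d^{-4}$ is then within $O(d|F(w)|)$ of a zero of $F$. That zero lies in $\{\zz\le R_0\}$, where distances in the cell and in the plane agree up to powers of $d$. This gives the third statement.
\end{proof}

Fix a constant $K$ that is large in terms of $B_0$. A \emph{near-rotation} of $X$ is a smooth family
$$Y_\theta=e^{i\theta}\big(\hat X+E(\cdot,\theta)\big),\qquad0\le\theta\le1,$$
of one of the following two kinds.
\begin{itemize}
\item $E=0$.
\item $X$ satisfies \eqref{eq:W}, $E$ vanishes on $Z\times[0,1]$, and $\|E\|_{C^3}\le d^{-K}$, derivatives in $\theta$ included.
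\end{itemize}
The direction of $Y_\theta$ is $\Phi=\phi+\theta+\psi$, where $\psi=\arg(1+E/\hat X)$. Both $E$ and $\partial_\theta E$ are $O(d^{-K}\min(1,\dist(z,Z)))$. So \eqref{eq:W} gives
\begin{equation}\label{eq:psi}
|\psi|+|\partial_\theta\psi|+\min(1,\dist(z,Z))\,|\nabla\psi|\le d^{-K/2}.
\end{equation}
Since $z\cdot\nabla=-u\partial_u$ in the outer charts, it also gives $|z\cdot\nabla\psi|\le1/\zz$ for $\zz\ge\cR$. In particular $T_\theta=Y_\theta/|Y_\theta|$ is a rotated family on $\R^2\setminus Z$. By \eqref{eq:geom} and \eqref{eq:psi},
\begin{equation}\label{eq:div}
\Big|\dv\frac{T_\theta}b\Big|\ll\frac M{ab|F|}+\frac{|\nabla\psi|}b\ \text{ on }\fc^*,\qquad\int_{\zz\le d}\sup_\theta\frac{|\nabla\psi|}b\,dz\le d^{-10}.
\end{equation}
Lemma \ref{lm:thin} holds for orbits of $Y_\theta$ as well, provided that $E=0$ or $\sigma\ge d^{-K}$. In its proof, $g=0$ is replaced by $g=O(d^{-K})$.

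\begin{lemma}\label{lm:pieces}
For each piece $\fp$ there is a random variable $W_\fp$, depending only on $X$, with $\E W_\fp\ll1$, and with $\E W_\fp^{3/2}\ll1$ in the invariant model. Every near-rotation has the following properties.
\begin{enumerate}
\item[(a)] $\int_0^1\sum_\gamma\Lambda(\gamma\cap\fp)\,d\theta\le W_\fp$, provided that $E=0$ or $\fp\subset\{\zz\le\sqrt d\}$.
\item[(b)] The closed orbits contained in $\{\zz\ge\cR\}$ have integrated count $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff equal to $1$ on $\fp$, supported in the part of $\fc^*$ that lies in the same or an adjacent shell, with $|\nabla\chi|\ll1/a$. Lemma \ref{lm:length} with $\omega=\chi/b$ gives (a) with
$$W_\fp=1+C\int_{\operatorname{supp}\chi}\frac M{|F|}\frac{dz}{ab}.$$
The measure $dz/(ab)$ has bounded mass on $\operatorname{supp}\chi$. By Lemma \ref{lm:jets}, $\E|F|^{-r}\ll1$ for each $r<2$. The moment bounds follow from H\"older's inequality.

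An orbit in (b) surrounds a zero, and hence the origin. Apply Lemma \ref{lm:dilation} to those with $2^j\cR\le\min_\gamma\zz<2^{j+1}\cR$, taking $\tau=O(2^{-j})$, and sum over $j\ge0$.
\end{proof}

The next estimate is proved in Section \ref{sec:gauss}.

\begin{prop}[Gaussian estimate]\label{prop:gauss}
Let $Y$ be any random near-rotation of the invariant model. Let $\mathcal F$ consist of all its closed orbits if $E=0$, and of those of size at least $d^{-2}$ otherwise. Then $\E\cN(\mathcal F)\le(\kappa+o(1))(\log d)^2$.
\end{prop}

\subsection{The core and the comparison theorem}

Let $D$ be a power of two with $D\asymp(\log d)^{30/\e_0}$. Let $\cZ(D',r)$ be the set of points with $\zz\le r$ whose chart coordinates satisfy $|u|,|v|\le1-1/D'$. The \emph{core} is $\cZ(2D,\infty)$. We consider three choices of a base field $X'$, an angle $\theta_0$ and an excluded set $S$.
\begin{center}
\begin{tabular}{c|c|c|c}
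case & $X'$ & $\theta_0$ & $S$\\ \hline
I & the invariant model & $1$ & $\cZ(2D,\infty)$\\
II & $X$ & $(\log d)^{-5/4}$ & $\emptyset$\\
III & $X$ & $(\log d)^{-0.96}$ & $\cZ(2D,4R_0)$
\end{tabular}
\end{center}

\begin{thm}[Comparison]\label{thm:compare}
In each case there are a random near-rotation $Y$ of $X'$, a deterministic set $I\subset[0,\theta_0]$ of measure $(1-o(1))\theta_0$, and random fields $X_\theta$, such that the following hold uniformly for $\theta\in I$.
\begin{enumerate}
\item[(a)] $d_{TV}(X_\theta,X)=o(1)$.
\item[(b)] With high probability, $X'$ satisfies \eqref{eq:W}, and there is a diffeomorphism of the plane, within $d^{-10}$ of the identity in the Euclidean $C^1$ norm, that maps every closed orbit of $X_\theta$ avoiding $S$ to a closed orbit of $Y_\theta$.
\end{enumerate}
\end{thm}

\begin{lemma}[No short orbits]\label{lm:short}
With high probability, $X$ has no closed orbit of size at most $1/d$, and every closed orbit $\gamma$ that meets $\cZ(2D,4R_0)$ satisfies
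\begin{equation}\label{eq:long}
\Lambda\big(\gamma\cap\cZ(4D,8R_0)\big)\ge(\log d)^{-1/4}.
\end{equation}
\end{lemma}

We first deduce the main theorem from these statements.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define three counts of closed orbits of $X$.
\begin{itemize}
\item $N_{\rm I}$ counts those of size greater than $1/d$ that avoid the core.
\item $N_{\rm II}$ counts those satisfying \eqref{eq:long}.
\item $N_{\rm III}$ counts those that meet the core but avoid $\cZ(2D,4R_0)$.
\end{itemize}
By Lemma \ref{lm:short}, $N_d\le N_{\rm I}+N_{\rm II}+N_{\rm III}$ with high probability.

Write $\bar N=\min(N,\log^2d)$. For each count $N$, use the corresponding case of Theorem \ref{thm:compare} and average over $\theta\in I$. This gives
$$\E\bar N\le\frac{1+o(1)}{\theta_0}\,\E\cN(\mathcal F)+o(\log^2d),$$
where $\mathcal F$ consists of the images of the counted orbits of the fields $X_\theta$, for those $\theta$ at which the event in (b) occurs.

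In case I, Proposition \ref{prop:gauss} gives $\E\bar N_{\rm I}\le(\kappa+o(1))\log^2d$.

In case II, each orbit of $\mathcal F$ has $\Lambda$-length $\gg(\log d)^{-1/4}$ inside $\cZ(8D,16R_0)$. This set meets $O(\log D\log R_0)=O((\log d)^{1/5})$ pieces. By Lemma \ref{lm:pieces}(a),
$$\theta_0^{-1}\E\cN(\mathcal F)\ll(\log d)^{5/4+1/4+1/5}=o(\log^2d).$$

In case III, each orbit of $\mathcal F$ reaches $\{\zz>2R_0\}$. Either it lies in $\{\zz\ge R_0\}\subset\{\zz\ge\cR\}$, or it has $\Lambda$-length $\gg1$ in the $O(\log d)$ pieces meeting $\{R_0\le\zz\le2R_0\}$. By Lemma \ref{lm:pieces}, $\theta_0^{-1}\E\cN(\mathcal F)\ll(\log d)^{1.96}$.

Altogether $\E\bar N_d\le(\kappa+o(1))\log^2d$. Since $\kappa<1$, Theorem \ref{thm:lower}(a) gives $\bar N_d\ge(\kappa-o(1))\log^2d$ with high probability. These two facts imply that $\bar N_d/\log^2d\to\kappa$ in $L^1$, and the theorem follows.
\end{proof}

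\subsection{Proof of Lemma \ref{lm:short}}

In a cell, let $g=\operatorname{Im}G$. Let $\Delta$ be the divergence of the field \eqref{eq:chartode}, multiplied by $\sqrt{|J||J'|}\min(|J|,|J'|)$. It is a linear form in the $1$-jet of $F$ with bounded smooth coefficients, and one component of $\partial_1F$ has a coefficient bounded below. So both
$$(g,\partial_1g,\partial_1^2g)\qquad\text{and}\qquad(F,\Delta)$$
have bounded densities in $\R^3$. Call the cell \emph{$\rho$-degenerate} if one of these vectors has norm at most $CM\rho^{1/3}$ somewhere on $\fc^*$, where $C$ is a large constant. By \eqref{eq:net}, this has probability $O(\rho^{1/15})$.

A closed orbit of size at most $\rho$ makes every cell that it meets $\rho$-degenerate. If $w_1$ varies by at least $2\rho^{1/3}$ on the orbit, this follows from Lemma \ref{lm:thin} with $k=3$ and $\sigma=\rho$. Otherwise it holds because the orbit surrounds a zero of $F$ and a zero of $\Delta$. A union bound over all cells, with $\rho=1/d$, proves the first claim.

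Now let $\rho=(\log d)^{-1/4}$. With high probability, none of the $O(\log^2D)$ cells meeting the core is $\rho$-degenerate. Suppose that $\gamma$ passes through a point $(u_0,v_0)\in\cZ(2D,4R_0)$ and violates \eqref{eq:long}. Then $\gamma$ is not contained in $\cZ(4D,8R_0)$, since otherwise its size would be at most $\rho$.

Consider the maximal arc of $\gamma$ in $\cZ(4D,8R_0)$ through this point. On it, $u$ and $v$ vary by $O(\rho\max(\ell(u_0),\ell(v_0)))$, and $\zz$ stays below $8R_0$. At one end of the arc, one coordinate has modulus $1-1/(4D)$. Say it is $u$; the other case is the same. Then $\ell(u_0)\ll\rho\,\ell(v_0)$. It follows that $w_1$ corresponds to $u$ in every cell met by the arc, and that both ends of the arc lie on the same line $u=\pm(1-1/(4D))$.

So the arc crosses, in both directions, all the lines $u=\text{const}$ on that side with $1/(4D)<1-|u|<1/(2D)$. Apply Lemma \ref{lm:thin} with $h=1$ at a point of the arc where $1-|u|=1/(2D)$. It shows that a cell meeting the core is $\rho$-degenerate, a contradiction.\qed

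\subsection{Proof of Theorem \ref{thm:compare}}

Index the coefficients by $\mathcal I=\{m\in\mathbb Z_{\ge0}^3:m_0+m_1+m_2=d\}$. Put $(x_0,x_1,x_2)=(1,x,y)/\zz$ and
$$\mathbf v(z)=(x_0^{m_0}x_1^{m_1}x_2^{m_2})_{m\in\mathcal I},\qquad\text{so that}\qquad X(z)=\zz^d\,\zeta\cdot\mathbf v(z).$$
The \emph{leverage} of a subspace $V\subset\R^{\mathcal I}$ is the largest diagonal entry of the orthogonal projection onto $V$. Equivalently, it is the maximum of $f(m)^2/|f|^2$ over $m$ and nonzero $f\in V$.

\subsubsection{Reduction to few linear forms}
Let $S_0$ be $\cZ(D,\infty)$, $\emptyset$ or $\cZ(D,R_0)$ in cases I, II and III, respectively.

\begin{lemma}\label{lm:subspace}
Fix $K_1$. In each case there are subspaces $V_0,V_1\subset\R^{\mathcal I}$, supported on disjoint sets of indices, such that
\begin{enumerate}
\item[(a)] $\dist(\mathbf v(z),V_0\oplus V_1)\le d^{-K_1}$ for all $z\notin S_0$;
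\item[(b)] $V_1$ has dimension $O(\log^4d)$ and leverage $O(\log^2d/D)$;
\item[(c)] $V_0=0$ in case I, and $\theta_0\sqrt{\dim V_0}=o(1)$ in cases II and III.
\end{enumerate}
\end{lemma}

\begin{proof}
Split $\{0,\dots,d\}$ into the intervals $\{0\},[1,2),[2,4),\dots,[2^h,d]$, where $d/16<2^h\le d/8$. Let $n=\lceil C\log d\rceil$, with $C$ large in terms of $K_1$. Let $\mathcal S$ be the space of functions that are polynomials of degree at most $n$ on the even points, and on the odd points, of each interval.

For $|\xi|\le1$, the function $j\mapsto\xi^j$ is uniformly within $O((15/17)^n)$ of $\mathcal S$. Indeed, if $\xi\ne0$ then $|\xi|^j$ is holomorphic and bounded by $1$ for $\operatorname{Re}j>0$, and we may take its Taylor polynomial at the midpoint of each interval. Hence every $\mathbf v(z)$ is within $d^{-K_1-1}$ of the space $V$ of functions that are polynomials of degree at most $3n$ on each \emph{block}. A block is a subset of $\mathcal I$ on which the interval and the parity of each $m_i$ are fixed. There are $O(\log^2d)$ blocks, because some $m_i$ is at least $d/3$.

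The three \emph{corners} of $\mathcal I$ are the sets where two of the $m_i$ are less than $D$. They are unions of blocks. Off the corners, we let $V_1$ coincide with $V$. An index there lies in an arithmetic progression of $\gg D$ points of its block: vary its second largest coordinate over a range of length $D$, and compensate with the largest. By Markov's inequality, a polynomial of degree $3n$ exceeds half its maximum modulus on a subinterval of relative length $\gg n^{-2}$. So the leverage is $O(n^2/D)$ off the corners.

Let $\mathcal I_0$ be empty in case I, and the union of the corners in case II. In case III, let it consist of the indices in the corners with $m_0<n_0:=C(\log d)^{9/10}$. Let $V_0$ be the restriction of $V$ to $\mathcal I_0$. Its dimension is $O(n^2\log^2D)$ in case II and $O(n_0n\log D)$ in case III. This gives (c).

It remains to define $V_1$ on the part of each corner outside $\mathcal I_0$, in cases I and III. Consider the corner $\{m_j,m_k<D\}$, and let $i$ be the third index. Let $\mathcal S_0$ be the space of functions that are polynomials of degree at most $n$ on the even points, and on the odd points, of $[0,D)$. We use the restriction of
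$$\mathcal S_0\otimes\mathcal S+\mathcal S\otimes\mathcal S_0,$$
as a space of functions of $(m_j,m_k)$. The index set is a rectangle with sides $\gg D$, and $\mathcal S_0\subset\mathcal S$ on each side. So the projections onto the two summands commute, and the leverage is at most the sum of their leverages, which is $O(n^2/D)$. This proves (b).

We check (a) on this index set. Let $z\notin\cZ(D,\infty)$, so that two of $|x_0|,|x_1|,|x_2|$ exceed $1-1/D$. If $|x_i|\le1-1/D$, the entries of $\mathbf v(z)$ are at most $e^{-d/(2D)}$. Otherwise we may assume that $|x_j|>1-1/D$, and the entries are
$$x_i^{d-2D}\,\big(x_j^{m_j}x_i^{D-m_j}\big)\big(x_k^{m_k}x_i^{D-m_k}\big).$$
Up to a sign depending on parity, the first bracket is an exponential in $m_j$ with rate $O(1/D)$. So it is within $O(2^{-n})$ of $\mathcal S_0$. The same holds for the second bracket if $|x_k|\ge|x_i|$. If not, that bracket equals $x_i^D(x_k/x_i)^{m_k}$, which is close to $\mathcal S$ as shown above. Finally, in case III, if $\zz>R_0$ then the entries are at most $R_0^{-n_0}=d^{-C}$.
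\end{proof}

\subsubsection{Turning the linear forms}
The next lemma combines smoothing with Lindeberg's replacement method. For related central limit theorems in total variation, see \cite{BC}.

\begin{lemma}\label{lm:tv}
Let $\Pi$ be the orthogonal projection onto a subspace of $\R^{\mathcal I}$ of dimension $k\ge1$.
\begin{enumerate}
\item[(a)] $d_{TV}(\Pi\zeta,e^{i\theta}\Pi\zeta)\ll|\theta|\sqrt k$.
\item[(b)] If the subspace is $V_1$, then $d_{TV}(\Pi\zeta,\Pi\mathbf g)=o(1)$, where $\mathbf g$ has independent standard Gaussian real and imaginary parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\zeta=\alpha+i\beta$, and let $f$ be its density. The vector $\nabla f/f=(s_\alpha,s_\beta)$ has independent centered entries of variance $O(1)$.

(a) The maps $\zeta\mapsto\zeta+(e^{i\theta}-1)\Pi\zeta$ form a volume-preserving flow with generator $(-\Pi\beta,\Pi\alpha)$. In time $\theta$, it moves $f$ in $L^1$ by at most
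$$|\theta|\;\E|s_\alpha\cdot\Pi\beta-s_\beta\cdot\Pi\alpha| .$$
Since $\alpha$ and $\beta$ are independent, $\E(s_\alpha\cdot\Pi\beta)^2\ll\E|\Pi\beta|^2\ll k$. The other term is the same.

(b) In the same way, translation by a vector $h$ moves $f$ by $O(|h|)$ in $L^1$. Let $\mathbf g'$ be an independent copy of $\mathbf g$, and let $\sigma=(\log d)^{-3}$. Adding $\sigma\Pi\mathbf g'$ changes the laws of $\Pi\zeta$ and $\Pi\mathbf g$ by $O(\sigma\sqrt k)=o(1)$.

For a Borel set $B$, the function $\xi\mapsto\P(\xi+\sigma\Pi\mathbf g'\in B)$ has $j$-th derivatives $O(\sigma^{-j})$ in every unit direction, for $j\le3$. Replace the real coordinates of $\zeta$ by those of $\mathbf g$, one at a time. A coordinate with index $m$ costs $O((\sqrt{\Pi_{mm}}/\sigma)^{2+\e_0})$, except that each of the four linear coefficients costs $O(\sqrt{\Pi_{mm}}/\sigma)$. If $\lambda$ is the leverage, the total is
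$$O\big(k\lambda^{\e_0/2}\sigma^{-3}+\lambda^{1/2}\sigma^{-1}\big),$$
which is $o(1)$ by the choice of $D$.
\end{proof}

\subsubsection{Gluing the copies}
Let $\Pi$ be the projection onto $V_0\oplus V_1$, and let $\zeta'$ be the coefficient vector of $X'$. The components of $\zeta$ in $V_0$ and $V_1$ are independent, and the law of $\mathbf g$ is invariant under multiplication by $e^{i\theta}$. So the last two lemmas give
$$\sup_{0\le\theta\le\theta_0}d_{TV}(\Pi\zeta,e^{i\theta}\Pi\zeta')=o(1).$$

Let $\vartheta_j=jd^{-2}$, for $0\le j<\lfloor d^2\theta_0\rfloor$. For each $j$, couple a copy $\zeta^{(j)}$ of $\zeta$ to $\zeta'$ so that $\Pi\zeta^{(j)}=e^{i\vartheta_j}\Pi\zeta'$ with high probability. We may take the copies conditionally independent given $\zeta'$. Let $X^{(j)}$ be the corresponding fields. Call $j$ \emph{good} if this equality holds, $|\zeta^{(j)}|\le d^2$, and $X'$ satisfies \eqref{eq:W}. Each $j$ is good with high probability, uniformly in $j$.

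Let $\chi$ be a cutoff that vanishes on $S_0$ and equals $1$ off $S$, with $\|\chi\|_{C^4}\ll d$. Put
$$E_j=\chi\cdot\big(e^{-i\vartheta_j}\hat X^{(j)}-\hat X'\big)\quad\text{if $j$ is good},\qquad E_j=0\quad\text{otherwise}.$$
For good $j$, the bracket is $O(d^{2-K_1})$ off $S_0$ by Lemma \ref{lm:subspace}(a), and its $C^5$ norm is $d^{O(1)}$. In each chart, the complement of $S_0$ is a union of rectangles with sides at least $1/d$. By interpolation, $\|E_j\|_{C^4}$ is smaller than any prescribed power of $1/d$ once $K_1$ is large.

Let $I_j=[\vartheta_j+d^{-3},\vartheta_j+d^{-2}-d^{-3}]$ and $I=\bigcup I_j$. Let $\chi_j(\theta)$ be a cutoff supported in $[\vartheta_j,\vartheta_j+d^{-2}]$ and equal to $1$ on $I_j$, with $C^4$ norm $d^{O(1)}$. Define
$$Y^0_\theta=e^{i\theta}\Big(\hat X'+\sum_j\chi_j(\theta)E_j\Big),\qquad X_\theta=e^{i(\theta-\vartheta_j)}X^{(j)}\quad(\theta\in I_j).$$
Lemma \ref{lm:tv}(a), applied to the whole space $\R^{\mathcal I}$, gives $d_{TV}(X_\theta,X)\ll1/d$. If $j$ is good and $\theta\in I_j$, then $Y^0_\theta$ is a positive multiple of $X_\theta$ off $S$.

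It remains to keep the zeros fixed. If $X'$ fails \eqref{eq:W}, take $Y=Y^0$, which is the exact rotation. Otherwise $\|(D\hat X')^{-1}\|\le d^{B_0}$ at each zero $z_r$ of $X'$, and the zeros are $d^{-O(1)}$-separated. By the implicit function theorem, $z_r$ continues to a zero $z_r(\theta)$ of $Y^0_\theta$. Let $\chi^r$ be cutoffs with disjoint supports in unit disks, equal to $1$ near $z_r$, with $C^4$ norm $d^{O(1)}$. Put
$$\Psi_\theta(z)=z+\sum_r\chi^r(z)\big(z_r(\theta)-z_r\big),\qquad Y_\theta=(D\Psi_\theta)^{-1}\,Y^0_\theta\circ\Psi_\theta .$$
Each step loses only a fixed power of $d$. So for $K_1$ large, $\Psi_\theta$ is a diffeomorphism, $\Psi_\theta^{-1}$ is within $d^{-10}$ of the identity in $C^1$, and $Y_\theta=e^{i\theta}(\hat X'+E)$ with $\|E\|_{C^3}\le d^{-K}$. By construction $E$ vanishes at each $z_r$. Thus $Y$ is a near-rotation, and $\Psi_\theta^{-1}$ is the required diffeomorphism.\qed

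\section{Proof of Theorem \ref{thm:gauss} and the Gaussian estimate}\label{sec:gauss}

Throughout this section $X$ is the invariant model, and $Y$ is a random near-rotation of it. When $E\ne0$, only closed orbits of size at least $d^{-2}$ are counted. We need three lemmas.

\begin{lemma}[Small orbits]\label{lm:small}
For small $\eta$, the closed orbits of size at most $\eta$ satisfy $\E\cN\ll\eta^{1/20}\log^2d+1$.
\end{lemma}

\begin{lemma}[One square]\label{lm:square}
Fix $\eta,R>0$. Uniformly over bulk squares, the closed orbits of size greater than $\eta$ contained in the square satisfy $\E\cN\le\nu R^2+o(1)$.
\end{lemma}

\begin{lemma}[Barriers]\label{lm:barrier}
For all $L,\tau>0$ there is $R'$ with the following property, for large $d$ and every cell in the bulk. With probability at least $1-\tau$, every closed orbit of every $Y_\theta$ that meets the cell and has $\Lambda\le L$ stays within distance $R'$ of the cell in the coordinates $(s_1,s_2)$.
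\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
Fix $\eta,L,\tau$, take $R'$ from Lemma \ref{lm:barrier}, and fix $R>R'\ge1$. Lemma \ref{lm:small} handles the orbits of size at most $\eta$. We divide the others into four classes.

\emph{Orbits contained in $\{\zz\ge R_0\}$.} Those contained in $\{\zz\ge\cR\}$ contribute $O(1)$. Any other has $r\le\min_\gamma\zz<2r$ for some $r=2^jR_0<\cR$, which can happen only when $E=0$. It has $\Lambda$-length $\gg\eta$ in $\{r\le\zz\le4r\}$. By Lemmas \ref{lm:cond} and \ref{lm:pieces} and H\"older's inequality, these orbits contribute
$$\ll\eta^{-1}\log d\sum_{j\ge0}\P(\cR>2^jR_0)^{1/3}=o(1).$$

\emph{Other orbits with $\Lambda>L$.} For large $d$, each has $\Lambda$-length at least $L$ in $\{\zz\le R_0^2\}$. This set meets $O(\log^2d)$ pieces, so the contribution is $O(L^{-1}\log^2d)$.

\emph{Orbits contained in a bulk square.} By Lemma \ref{lm:square}, they contribute at most $(12\nu+o(1))\log^2d$.

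\emph{The remaining orbits.} They lie in $\{\zz\le R_0^2\}$ and have $\eta\le\Lambda\le L$. Call a piece \emph{deep} if it lies in a bulk square at distance more than $R'$ from the boundary of that square. In $\{\zz\le R_0^2\}$, the number of pieces that are not deep is $(O(R'/R)+o(1))\log^2d$. By Lemma \ref{lm:barrier}, a deep piece is met by a remaining orbit with probability at most $\tau$. By Lemma \ref{lm:pieces} and H\"older's inequality, the contribution is $\eta^{-1}(O(R'/R+\tau^{1/3})+o(1))\log^2d$.

Adding up,
$$\limsup_{d\to\infty}\frac{\E\cN(\mathcal F)}{\log^2d}\le\kappa+O\Big(\eta^{1/20}+\frac1L+\frac{R'/R+\tau^{1/3}}\eta\Big).$$
Let $R\to\infty$, $\tau\to0$, $L\to\infty$ and $\eta\to0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Take $E=0$. Each $e^{i\theta}X$ has the law of $X$, so Proposition \ref{prop:gauss} gives $\E N_d\le(\kappa+o(1))\log^2d$ in the invariant model. Together with Theorem \ref{thm:lower}(a), this gives convergence in $L^1$ for that model.

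The Gaussian law in Theorem \ref{thm:gauss} differs from the invariant one only in four real coefficients, which have variance $1$ and mean $0$ or $\pm1/\e$. Its density with respect to the invariant law is therefore bounded by a constant depending only on $\e$. So convergence in $L^1$ transfers.
\end{proof}

\subsection{Small orbits}

\begin{proof}[Proof of Lemma \ref{lm:small}]
Let $k=1000$. Fix $\rho=2^{-j}\eta$, and consider the closed orbits of size in $(\rho/2,\rho]$. For a piece $\fp$ in the shell with index $n$, put $\sigma=2^{-n}\rho$. If $E\ne0$, these orbits lie in $\{\zz\le2R_0\}$, since they surround zeros. In that case $\sigma\ge d^{-3}$ on every piece that they meet.

Let $z\in\gamma\cap\fp$, and suppose that $M\le\sigma^{-1/k}$. Let $h=\min(1,\max_\gamma|w_1-w_1(z)|)$. Since $\gamma$ surrounds a zero, $|G(z)|\ll M(h+\sigma)$. By Lemma \ref{lm:thin} and the trivial bound $\partial_1g\ll M$, at $z$ we have
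\begin{equation}\label{eq:wedge}
|G\wedge\partial_1G|\le|g||\partial_1G|+|\partial_1g||G|\le CM^2\sigma^{1-1/k}\le C\sigma^{1-3/k}.
\end{equation}
If $h\ge\sigma^{1/3}$, the same lemma gives $|\partial_1G\wedge\partial_1^2G|\ll M^2\sigma^{1/3}$, which is less than $\sigma^{1/6}$.

Define $B_\fp=\fp$ if $M>\sigma^{-1/k}$. Otherwise let $B_\fp$ be the set of points of $\fp$ at which
$$|G\wedge\partial_1G|\le C\sigma^{1-3/k}\quad\text{and}\quad\min\big(|\partial_1G\wedge\partial_1^2G|,\ |\partial_1G\wedge\partial_2G|\big)\le\sigma^{1/6}.$$

\emph{Orbits contained in $\bigcup B_\fp$.} Each has $\Lambda\ge\rho$. By Lemma \ref{lm:length} with $\omega=1/b$, and by \eqref{eq:geom} and \eqref{eq:div}, their integrated count is
$$\ll\sum_\fp\frac1\sigma\int_{B_\fp}\frac M{|G|}\,dw,$$
plus a term $O(d^{-8})$ that occurs only if $E\ne0$ and $\rho\ge d^{-2}$.

The event $M>\sigma^{-1/k}$ contributes $O(\sigma)$ to the mean of each summand, since all moments of $M$ are bounded. Off this event, the vector $(G,\partial_1G,\partial_1^2G,\partial_2G)\in\R^8$ has norm $O(\sigma^{-1/k})$, and it has a bounded density. Polar coordinates show that
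$$|\xi_0|^{-1}\,|\xi_0\wedge\xi_1|^{-(1-1/k)}\,|\xi_1\wedge\xi_2|^{-1/2}$$
is locally integrable on $(\R^2)^3$. We bound the indicator of each inequality defining $B_\fp$ by the corresponding power of the ratio of its two sides. The mean of the summand is then
$$\ll\sigma+\sigma^{-1}\,\sigma^{-9/k}\,\sigma^{(1-3/k)(1-1/k)}\,\sigma^{1/12}\ll\sigma^{1/20}.$$

\emph{The other orbits.} By \eqref{eq:wedge}, each has a point $z$, in some piece $\fp$, at which
$$M\le\sigma^{-1/k},\qquad h<\sigma^{1/3},\qquad|\partial_1G\wedge\partial_2G|>\sigma^{1/6}.$$
The least singular value of $DG$ at $z$ is $\gg\sigma^{1/6}/M$. So $G$ is injective on the $w$-ball of radius $\sigma^{1/4}$ about $z$. The orbit surrounds a unique zero $z_0$, with coordinates $w_0$, and lies within $O(\sigma^{1/3})$ of it.

In that neighborhood $DG(w)(w-w_0)=G(w)+O(M|w-w_0|^2)$, and $|G(w)|\gg\sigma^{1/6}|w-w_0|/M$. Therefore
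$$|(w-w_0)\cdot\nabla_w\phi|\ll M^2\sigma^{1/6}.$$
The vector field $(z-z_0)\cdot\nabla$ equals $(w-w_0)\cdot\nabla_w$ in the first chart. In the outer charts it equals that field times $u/u_0$, which is bounded on the convex hull of the orbit. By \eqref{eq:psi} and the separation of the zeros, $|(z-z_0)\cdot\nabla\psi|\le\sigma$ there.

All the orbits in question around $z_0$ have diameter $\asymp\rho\,b(z_0)$. By Lemma \ref{lm:dilation}, their integrated count is $O(\sigma^{1/6-2/k})$.

The zeros $z_0$ arising from $\fp$ are the centers of disjoint $w$-disks of radius $\sigma^{1/3}$, on which $|G|\ll\sigma^{1/3-1/k}$. The subset of $\fc^*$ where this inequality holds has mean area $O(\sigma^{2/3-2/k})$. So the mean number of such zeros is $O(\sigma^{-2/k})$, and $\fp$ again contributes $O(\sigma^{1/20})$.

Finally, the sum of $\sigma^{1/20}$ over all pieces and all $j\ge0$ is $O(\eta^{1/20}\log^2d)$.
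\end{proof}

\subsection{Orbits inside one square}

Around a bulk point, $Y_\theta$ takes the form \eqref{eq:local}, with $(P_d,Q_d)$ replaced by a pair $(P_{d,\theta},Q_{d,\theta})$. On compact sets, this pair differs from $A_de^{i\theta}\cX_d$ by $o(1)$ in $C^1$, uniformly in $\theta$. We write $(P_\theta,Q_\theta)=Ae^{i\theta}\cX$. Then $P_\theta=\operatorname{Re}(\lambda e^{i\theta}\cX)$ for a constant $\lambda\ne0$.

\begin{proof}[Proof of Lemma \ref{lm:square}]
It suffices to treat a sequence of squares $S=[0,R]^2$ in one quadrant, on one side of the diagonal. By Skorokhod's representation, assume that $\cX_d\to\cX$ almost surely. Let $n_d(\theta)$ be the number of counted orbits of $Y_\theta$. Let $n(\theta)$ be the number of singular cycles of $(P_\theta,Q_\theta)$ in $S$, so that $\E n(\theta)\le\nu R^2$.

By Lemma \ref{lm:pieces}, $\int_0^1n_d\,d\theta$ is bounded in $L^{3/2}$. So it is enough to prove that, almost surely,
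\begin{equation}\label{eq:fatou}
\limsup_{d\to\infty}\int_0^1n_d\,d\theta\le\int_0^1n\,d\theta .
\end{equation}
Fix a sample for which $(P_\theta,Q_\theta)$ is generic for almost every $\theta$. Constants below may depend on the sample, $\eta$ and $R$. The main point is that many orbits cannot concentrate on a small set of angles. We claim that for every compact $I\subset[0,1]$,
\begin{equation}\label{eq:noconc}
\limsup_{d\to\infty}\int_In_d\,d\theta\ll\int_{S_I}\frac{ds\,dt}{|\cX|},\qquad S_I=S\cap\bigcup_{\theta\in I}\{P_\theta=0\}.
\end{equation}

Fix a small $\tau>0$. Let $0\le\chi\le1$ be a smooth function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Take the weight $\omega=\chi(P_{d,\theta}/\tau)/b$.

Each vertical segment of $S$ splits into $O(1/\tau)$ parts on which $P_{d,\theta}$ varies by less than $\tau$. A part containing a point with $|P_{d,\theta}|\ge\tau$ is transversal, so a closed orbit meets it at most once. On the portion of a closed orbit where $|P_{d,\theta}|\ge\tau$, we therefore have $\int|ds|\ll1/\tau$, and hence $\int|dt|\ll\delta/\tau^2\to0$.

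On the other hand, $t$ varies by $\gg1$ on an orbit of size greater than $\eta$, because the $s$-direction contributes only $O(\delta)$ to the size. Since $|dt|\ll dl/b$, every counted orbit has $\oint\omega\,dl\gg1$ for large $d$.

The Euclidean speed in \eqref{eq:local} is $\asymp a|\cX_d|$. Where $|P_{d,\theta}|\le2\tau$, the time derivative of $P_{d,\theta}$ is $O(\tau+\delta)$. Once $\delta\le\tau$, this and \eqref{eq:div} give
$$|\dv(\omega T_\theta)|\ll\frac{\mathbf 1\{|P_{d,\theta}|\le2\tau\}}{ab\,|\cX_d|}+\frac{|\nabla\psi|}b,$$
with a constant independent of $\tau$. Here $dz\asymp ab\,ds\,dt$. The zeros of $\cX$ are nondegenerate, so $1/|\cX_d|\to1/|\cX|$ in $L^1(S)$. Apply Lemma \ref{lm:length}, let $d\to\infty$, and then let $\tau\to0$. This proves \eqref{eq:noconc}.

The function $\arg\cX$ is real analytic and nonconstant. So it pushes the finite measure $ds\,dt/|\cX|$ on $S$ forward to an absolutely continuous measure. Hence the right side of \eqref{eq:noconc} tends to zero with $|I|$.

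If $(P_\theta,Q_\theta)$ is generic and $\theta_d\to\theta$, then $\limsup n_d(\theta_d)\le n(\theta)$ by Proposition \ref{prop:slowfast}. So every such $\theta$ has a neighborhood on which $n_d$ is bounded for large $d$. Finitely many of these neighborhoods cover all of $[0,1]$ except a compact set $I$ of arbitrarily small measure. Apply Fatou's lemma for bounded functions on their union, and \eqref{eq:noconc} on $I$. This proves \eqref{eq:fatou}.
\end{proof}

\subsection{Orbits that leave a square}

\begin{proof}[Proof of Lemma \ref{lm:barrier}]
Center the coordinates $(s,t)$ in the cell, which then lies in $[-1,1]^2$. On any fixed neighborhood, $|dt|\ll dl/b$ for large $d$, with an absolute constant. So there is $H=H(L)$ such that a path from the cell to $|t|=H$ within that neighborhood has $\Lambda>L$.

Call $s$ a \emph{$\pm$ barrier} if $|\lambda\cX\mp1|<\frac1{10}$ on $\{s\}\times[-H,H]$. Then $\pm P_\theta>\cos1-\frac1{10}>0$ on this segment for all $\theta\in[0,1]$. By full support, a given $s$ is a barrier of either sign with positive probability. By mixing, if $R''$ is large, then with probability at least $1-\tau/2$ there is a $+$ barrier in $(-R'',-1)$ and a $-$ barrier in $(1,R'')$.

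This is an open condition on $\cX$. For large $d$, with probability at least $1-\tau$, every $P_{d,\theta}$ therefore has these signs on two such segments. An orbit starting in the cell cannot leave the rectangle between them through its vertical sides. To leave through a horizontal side it would need $\Lambda>L$. So we may take $R'=R''+H$.
\end{proof}

\end{document}
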